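\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fJ}{\mathfrak{J}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\area}[1]{\lvert#1\rvert}
\renewcommand{\setminus}{\smallsetminus}

\begin{document}

\title[Uniqueness of maximal intersection ellipses]
{Uniqueness of maximal intersection ellipses via shears and rotations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $K$ be a centrally symmetric convex body in the plane, and let $\lambda$
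lie between the areas of its John and Loewner ellipses. Bochi proved that
exactly one ellipse $E$ of area $\lambda$ maximizes the area of $K \cap E$.
We give a short proof of this theorem and of the strict quasiconcavity
property behind it. An argument of Busemann shows that the area of
$K \cap E$ is quasiconcave as $E$ is sheared, and it follows that two
centered maximizers would produce an open set of them. Averaging over
rotations rules this out. The proof applies directly to $K$, with no
smoothing, general position, or second derivatives.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Approximating a convex body by an ellipse}

A \emph{convex body} is a compact convex set with nonempty interior. We work
in the plane and write $\area{\cdot}$ for area. One way to measure how well
an ellipse $E$ approximates a convex body $K$ is the \emph{symmetric
difference metric}
\begin{equation}\label{e.metric}
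\area{K \vartriangle E} = \area{K} + \area{E} - 2\area{K \cap E} \, .
\end{equation}
The best approximation from inside is the \emph{John ellipse} $\fJ_K$, the
ellipse of largest area contained in $K$. The best one from outside is the
\emph{Loewner ellipse} $\fL_K$, the ellipse of smallest area containing $K$.
W.~Kuperberg proposed to constrain the area instead
(see \cite[Question~1.1]{Bochi}):

\begin{question}\label{q.Kuperberg}
Can two different ellipses of area $\area{K}$ both minimize \eqref{e.metric}
among the ellipses of that area?
\end{question}

\subsection{Maximal intersection ellipses}

Let $\cC^2$ be the set of plane convex bodies that are \emph{centrally
symmetric}, meaning that $K=-K$. An ellipse in $\cC^2$ will be called
\emph{centered}. In the terminology of Artstein-Avidan and Katzin \cite{AAK},
an ellipse $E$ is a \emph{maximal intersection (MI) ellipse} for $K$ if no
ellipse of the same area, centered or not, meets $K$ in a set of larger area.
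They raised the problem of uniqueness in every dimension. Bochi
\cite[Theorem~1.2]{Bochi} solved it in the plane, thereby settling
Question~\ref{q.Kuperberg} for centrally symmetric bodies:

\begin{theorem}[Bochi]\label{t.unique}
If $K \in \cC^2$ and $\area{\fJ_K} \le \lambda \le \area{\fL_K}$, then $K$
has exactly one MI ellipse of area $\lambda$. This ellipse is centered.
\end{theorem}

The purpose of this note is to give a simpler proof. Ellipses that are not
centered will be handled by the following fact.

\begin{lemma}\label{l.center}
Let $K \in \cC^2$, let $E$ be a centered ellipse, and let $v \in \R^2$ be
nonzero. Then
\[
\area{K \cap (E+v)} \le \area{K \cap E} \, .
\]
If equality holds, then there is a centered ellipse $E^* \neq E$ such that
$\area{E^*} = \area{E}$ and $\area{K \cap E^*} \ge \area{K \cap E}$.
\end{lemma}

\subsection{Quasiconcavity of the intersection function}

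Let $\cH$ be the set of centered ellipses of area $\pi$. As in \cite{Bochi},
we single out a curve in $\cH$ through the unit disk $E_0$, and record the
area of intersection along it:
\[
E_t \coloneqq \big\{ (x,y) \in \R^2 : e^{t}x^2 + e^{-t}y^2 \le 1 \big\} \, ,
\qquad I_K(t) \coloneqq \area{K \cap E_t} \, .
\]
A function $\phi \colon \R \to \R$ is \emph{quasiconcave} if
$\phi(t_1) \ge \min\{\phi(t_0),\phi(t_2)\}$ whenever $t_0<t_1<t_2$, and
\emph{strictly quasiconcave} if in addition equality never occurs.

\begin{theorem}\label{t.qc}
Let $K \in \cC^2$ and $t_0<t_1<t_2$. Then
\begin{equation}\label{e.qc}
I_K(t_1) \ge \min\{ I_K(t_0), I_K(t_2) \} \, ,
\end{equation}
and the inequality is strict if $\partial K$ meets $\partial E_{t_1}$. In
particular, $I_K$ is strictly quasiconcave if
$\area{\fJ_K} \le \pi \le \area{\fL_K}$.
\end{theorem}

This contains the main technical result of \cite{Bochi}, namely Theorem~1.4
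there, as well as the extension discussed in \cite[\S~3.4]{Bochi}. Let us see
how the two statements above give uniqueness. The existence part of the
argument follows \cite{AAK}, and the reduction to the family $(E_t)$ follows
\cite{Bochi}.

\begin{proof}[Proof of Theorem~\ref{t.unique}]
Rescale so that $\lambda=\pi$. The function $E \mapsto \area{K \cap E}$ is
continuous on $\cH$, and since $K$ is bounded it tends to $0$ as the minor
axis of $E$ does. So it attains its maximum at some $M \in \cH$.

Suppose that $M' \in \cH$ is another maximizer. Use an element of
$\SL(2,\R)$ to send $M$ to $E_0$, and then a rotation to send $M'$ to some
$E_t$ with $t \neq 0$, moving $K$ along with them. By Theorem~\ref{t.qc},
$I_K(t/2)$ exceeds the maximum, which is absurd. So $M$ is the only maximizer
in $\cH$.

The remaining ellipses of area $\pi$ have the form $E+v$ with $E \in \cH$ and
$v \ne 0$. By Lemma~\ref{l.center},
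\[
\area{K \cap (E+v)} \le \area{K \cap E} \le \area{K \cap M} \, .
\]
If both were equalities, then $E$ and $E^*$ would be two different maximizers
in $\cH$. Hence $M$ is an MI ellipse, and the only one of area $\pi$.
\end{proof}

\subsection{Earlier work}

In \cite{Bochi}, strict quasiconcavity is obtained by calculus. The
derivatives $I_K'$ and $I_K''$ are computed when the boundaries are
transverse, and an analysis in six cases bounds $\max\{|I_K'|,-I_K''\}$ from
below. The bound has to be uniform, because a general body is then
approximated by smooth bodies in general position. We know of no other proof
of Theorem~\ref{t.unique} in the literature.

Artstein-Avidan and Katzin \cite[\S~4]{AAK} observed that uniqueness would
follow from a log-concavity inequality of (B) type, together with a
description of its equality cases. The inequality was later proved in every
dimension by Cordero-Erausquin and Rotem \cite[Theorem~1]{CR}, by means of
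weighted Poincar\'e and Brascamp--Lieb inequalities. Their theorem implies
\eqref{e.qc}, but does not assert the strictness that uniqueness requires. We
use neither their theorem nor any result of \cite{Bochi}.

\subsection{Idea of the proof and plan of the paper}

Although Theorem~\ref{t.qc} concerns a single curve in $\cH$, we prove it by
leaving that curve. Two different elements of $\cH$ are inscribed in a common
parallelogram, which in suitable coordinates is a square. Every element of
$\cH$ contained in this square can be reached from the two by interpolating
twice along shears, and the area of intersection with $K$ is quasiconcave
along shears. This gives \eqref{e.qc}. It also shows that, in case of
equality, $E_{t_1}$ is a local minimum of $E \mapsto \area{K \cap E}$ in the
whole two-dimensional space $\cH$. But if a centered circle meets
$\partial K$, then slightly squeezing its disk in a random direction loses
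area of intersection on average.

The tools are classical. The shear inequality (Lemma~\ref{l.shear}) is a form
of Busemann's theorem \cite{Busemann}, and is also a special case of a result
on shadow systems by Cordero-Erausquin, Fradelizi, Paouris, and Pivovarov
\cite[\S~3.2]{CFPP}. We prove it in full, by Busemann's method. The double
interpolation is the construction of double laminates used by Ball and James
\cite{BJ} for the two-well problem of elasticity. The averaging step is an
instance of the bathtub principle \cite[Theorem~1.14]{LL}. What we contribute
is the observation that together they yield Theorem~\ref{t.unique}.

Section~\ref{s.motions} treats shears and rotations. Theorem~\ref{t.qc} is
proved in Section~\ref{s.qc}. Lemma~\ref{l.center} is proved in
Section~\ref{s.center} from the Brunn--Minkowski theorem, the only result
that we quote. Section~\ref{s.questions} points out the limits of the method.

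\section{The area of intersection under shears and rotations}
\label{s.motions}

\subsection{Shears}

Given a nonzero vector $u \in \R^2$, the \emph{shears parallel to $u$} are
the maps
\[
S^u_s(z) \coloneqq z + s \det(u,z)\, u \, , \qquad s \in \R \, .
\]
They form a one-parameter subgroup of $\SL(2,\R)$.

\begin{lemma}\label{l.shear}
For all $K, L \in \cC^2$ and $u \neq 0$, the function
$s \mapsto \area{K \cap S^u_s L}$ is quasiconcave.
\end{lemma}

\begin{proof}
After rotating the plane and rescaling $s$, the shears are
$S_s(x,y) = (x+sy,y)$. Let $s = p_0 s_0 + p_1 s_1$, where $p_0,p_1>0$ and
$p_0+p_1=1$. All sums below are over $i \in \{0,1\}$. Consider the centrally
symmetric convex bodies
\[
A \coloneqq K \cap S_s L \, , \qquad A_i \coloneqq K \cap S_{s_i} L \, ,
\]
and let $f(y)$ and $f_i(y)$ be the lengths of their horizontal chords at
height $y$. Put $m \coloneqq \frac12 \min\{\area{A_0},\area{A_1}\}$. We must
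show that $\frac12\area{A} \ge m$.

Given points $z_i = (x_i,y_i) \in A_i$ with $y_i>0$, define $y$ and $r_i$ by
\begin{equation}\label{e.harmonic}
\frac{1}{y} = \sum \frac{p_i}{y_i} \, , \qquad r_i = \frac{y}{y_i} \, .
\end{equation}
Since $\sum p_i r_i = 1$, the point $z \coloneqq \sum p_i r_i z_i$ belongs to
$K$. Its height is $y$, and since $\sum p_i r_i s_i y_i = sy$, we have
$S_{-s} z = \sum p_i r_i S_{-s_i} z_i \in L$. Thus $z \in A$. Letting each
$z_i$ run over its horizontal chord, we obtain
\begin{equation}\label{e.chords}
f(y) \ge \sum p_i r_i f_i(y_i) \, .
\end{equation}

By symmetry, half of the area of $A_i$ lies above the $x$-axis. So for
$0<a<m$ we can define $y_i = y_i(a) > 0$ by $\int_0^{y_i} f_i = a$. The
function $f_i$ is continuous and positive strictly between the bottom and the
top of $A_i$, so $y_i$ is a $C^1$ function of $a$, with $y_i' = 1/f_i(y_i)$.
Define $y = y(a)$ and $r_i = r_i(a)$ by \eqref{e.harmonic}. Differentiation
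gives $y' = \sum p_i r_i^2/f_i(y_i) > 0$. Using \eqref{e.chords}, then the
Cauchy--Schwarz inequality, and then the convexity of $r \mapsto r^{3/2}$, we
get
\[
f(y)\, y'
\ge \Big( \sum p_i r_i f_i(y_i) \Big)
    \Big( \sum \frac{p_i r_i^2}{f_i(y_i)} \Big)
\ge \Big( \sum p_i r_i^{3/2} \Big)^2
\ge \Big( \sum p_i r_i \Big)^3 = 1 \, .
\]
Therefore
$\frac12 \area{A} = \int_0^\infty f \ge \int_0^m f(y(a))\, y'(a) \dd a \ge m$.
\end{proof}

\subsection{Rotations}

The next lemma is the source of strictness in Theorem~\ref{t.qc}.

\begin{lemma}\label{l.rotation}
Suppose that the boundaries of $K \in \cC^2$ and $E \in \cH$ meet. Then every
open set $U \supset E$ contains an ellipse $F \in \cH$ such that
$\area{K \cap F} < \area{K \cap E}$.
\end{lemma}

\begin{proof}
The statement is invariant under $\SL(2,\R)$, so let $E$ be the unit disk
$E_0$. Write $R_\theta$ for the rotation by angle $\theta$, and fix $t>0$ so
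small that all the ellipses $R_\theta E_t$ are contained in $U$. Let
\[
k(z) \coloneqq \frac{1}{2\pi} \int_0^{2\pi} \mathbf{1}_K(R_\theta z)
\dd\theta \, .
\]
If $r = \rho(\theta)$ is the polar equation of $\partial K$, then $k(z)$ is
the proportion of angles at which $\rho \ge \|z\|$. The function $\rho$ is
continuous, and by hypothesis it takes the value $1$. So if
$\|z\|<1<\|w\|$, then $\|z\| < \rho < \|w\|$ on some interval of angles, and
therefore $k(w)<k(z)$. Since $E_t \setminus E_0$ and $E_0 \setminus E_t$ have
the same positive area, the integral of $k$ over the first set is strictly
smaller than its integral over the second. By Fubini's theorem,
\[
\frac{1}{2\pi} \int_0^{2\pi} \area{K \cap R_\theta E_t} \dd\theta
= \int_{E_t} k < \int_{E_0} k = \area{K \cap E_0} \, .
\]
So we can take $F = R_\theta E_t$ for some $\theta$.
\end{proof}

\section{Proof of Theorem~\ref{t.qc}}\label{s.qc}

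\subsection{Ellipses in a square}

We say that an ellipse is \emph{inscribed} in a square if it is contained in
the square and touches all four sides.

\begin{proposition}\label{p.square}
Let $K \in \cC^2$, and let $E', E'' \in \cH$ be two different ellipses
inscribed in a square $Q$ centered at the origin. Then every $E \in \cH$
contained in $Q$ satisfies
\begin{equation}\label{e.square}
\area{K \cap E} \ge \min\big\{ \area{K \cap E'}, \area{K \cap E''} \big\} \, .
\end{equation}
\end{proposition}

\begin{proof}
Rotate the plane so that $Q = [-c,c]^2$.

Suppose first that $E$ touches the horizontal sides of $Q$. By completing the
square in its equation, we can write any element of $\cH$ as
\[
\big\{ (x,y) : b^2 (x-sy)^2 + b^{-2} y^2 \le 1 \big\} \, ,
\qquad b>0, \ s \in \R \, .
\]
On this ellipse, the maximum of $y$ is $b$ and the maximum of $x$ is
$\sqrt{b^{-2} + s^2 b^2}$. Thus $E$, $E'$, $E''$ all have $b=c$. So they are
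the images of a single ellipse under horizontal shears, with parameters $s$,
$s'$, $s''$, say. Comparing the maxima of $x$, we find $|s| \le |s'| = |s''|$.
Since $s' \neq s''$, the number $s$ lies between $s'$ and $s''$, and
\eqref{e.square} follows from Lemma~\ref{l.shear}.

In the general case, use the vertical shears $T_s(x,y) \coloneqq (x,y+sx)$.
The set of $s$ such that $T_s E \subseteq Q$ is compact and contains $0$. Let
$s_0 \le 0 \le s_1$ be its least and greatest elements. Vertical shears do not
change $x$, so each ellipse $T_{s_i}E$ touches the horizontal sides of $Q$;
otherwise it could be sheared further. Hence both of these ellipses satisfy
\eqref{e.square}. By Lemma~\ref{l.shear} again, so does $E = T_0 E$.
\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem~\ref{t.qc}]
The map $(x,y) \mapsto (e^{-a/2}x, e^{a/2}y)$ preserves area and sends each
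$E_t$ to $E_{t+a}$. So we may assume that $t_0=-\tau$ and $t_2=\tau$, with
$|t_1|<\tau$. On $E_t$, each of the functions $x+y$ and $x-y$ has maximum
$\sqrt{2\cosh t}$. Therefore $E_{t_0}$ and $E_{t_2}$ are inscribed in the
square
\[
Q \coloneqq \big\{ (x,y) : |x|+|y| \le \sqrt{2\cosh\tau} \big\} \, ,
\]
while $E_{t_1}$ lies in its interior. Proposition~\ref{p.square} now gives
\eqref{e.qc}.

If $\partial K$ meets $\partial E_{t_1}$, apply Lemma~\ref{l.rotation} to
$E_{t_1}$, with $U$ the interior of $Q$. Proposition~\ref{p.square} applies
to the resulting ellipse $F$ as well, and so
\[
I_K(t_1) > \area{K \cap F} \ge \min\{ I_K(t_0), I_K(t_2) \} \, .
\]

Finally, if the two boundaries are disjoint, then one of the bodies $K$,
$E_{t_1}$ lies in the interior of the other. Slightly enlarging or shrinking
$E_{t_1}$, we see that $\area{\fJ_K}>\pi$ or $\area{\fL_K}<\pi$. This proves
the last assertion of the theorem.
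\end{proof}

\begin{remark}
When $\cH$ is identified with the hyperbolic plane, the curve $(E_t)$ is a
geodesic and the orbits of shears are horocycles. The ellipses contained in
$Q$ form the lens bounded by the two horocyclic arcs from $E_{t_0}$ to
$E_{t_2}$. The geodesic segment runs through the interior of this lens, which
is what leaves room for Lemma~\ref{l.rotation}.
\end{remark}

\section{Ellipses that are not centered: Proof of Lemma~\ref{l.center}}
\label{s.center}

We need the following case of the Brunn--Minkowski theorem
\cite[Theorem~7.1.1]{Schneider}: \emph{if $A$ and $B$ are plane convex bodies
of equal area, then $\area{\frac12(A+B)} \ge \area{A}$, with equality only if
$B$ is a translate of $A$.} The corresponding step in \cite[\S~4]{Bochi} also
starts from this fact, in a form due to Zalgaller. It then determines the
shape of $K \cap E$ and differentiates $I_K$. We finish with a shear instead.

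\begin{proof}[Proof of Lemma~\ref{l.center}]
Let $A \coloneqq K \cap (E+v)$. If $\area{A}=0$ then the inequality is
strict, so assume that $A$ is a convex body. Since $-A = K \cap (E-v)$, the
centrally symmetric body $D \coloneqq \frac12\big(A+(-A)\big)$ is contained
in $K \cap E$. Therefore $\area{A} \le \area{D} \le \area{K \cap E}$.

Suppose that equality holds throughout. Then $-A = A-2u$ for some
$u \in \R^2$, and so $A = D+u$. We use the following observation. If
$L \in \cC^2$ contains $D+w$ for some $w \neq 0$, then by symmetry and
convexity it contains $D+[-w,w]$, and hence it contains $S^w_s D$ whenever
$|s|$ is small.

If $u \ne 0$, apply the observation to the inclusion $D+u \subseteq K$. For
small $s>0$ we get $S^u_s D \subseteq K \cap S^u_s E$, and we let
$E^* \coloneqq S^u_s E$. If $u=0$, apply it to the inclusion
$D-v \subseteq E$. For small $s>0$ we get $S^{-v}_{-s} D \subseteq E$, so
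$D \subseteq K \cap S^{-v}_s E$, and we let $E^* \coloneqq S^{-v}_s E$.

In both cases $\area{E^*} = \area{E}$ and
$\area{K \cap E^*} \ge \area{D} = \area{K \cap E}$. Moreover $E^* \neq E$,
because the powers of a nontrivial shear are unbounded and so cannot preserve
an ellipse.
\end{proof}

\section{Further questions}\label{s.questions}

We close by indicating where the proof stops with regard to two problems
raised in \cite{AAK,Bochi}.

\begin{question}
Does uniqueness hold for plane convex bodies that are not centrally
symmetric?
\end{question}

We used symmetry to fix the center of the ellipse, and again in
Lemma~\ref{l.shear}, where the axis of the shear has to bisect both $A_0$
and~$A_1$.

\begin{question}
Does Theorem~\ref{t.unique} hold for ellipsoids in $\R^d$ with $d \ge 3$?
\end{question}

Here the step that is special to the plane is Proposition~\ref{p.square}. Two
centered ellipsoids that differ by a shear have a central hyperplane section
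in common, and for $d \ge 3$ a generic pair has none.

\begin{thebibliography}{9}

\bibitem{AAK}
S.~Artstein-Avidan and D.~Katzin,
Isotropic measures and maximizing ellipsoids: between John and Loewner.
\emph{Proc. Amer. Math. Soc.} 146 (2018), 5379--5390. arXiv:1612.01128.

\bibitem{BJ}
J.~M.~Ball and R.~D.~James,
Proposed experimental tests of a theory of fine microstructure and the
two-well problem.
\emph{Philos. Trans. Roy. Soc. London Ser.~A} 338 (1992), 389--450.

\bibitem{Bochi}
J.~Bochi,
On the approximation of convex bodies by ellipses with respect to the
symmetric difference metric.
\emph{Discrete Comput. Geom.} 60 (2018), 938--966. arXiv:1702.03808
(whose numbering we follow).

\bibitem{Busemann}
H.~Busemann,
A theorem on convex bodies of the Brunn--Minkowski type.
\emph{Proc. Nat. Acad. Sci. U.S.A.} 35 (1949), 27--31.

\bibitem{CFPP}
D.~Cordero-Erausquin, M.~Fradelizi, G.~Paouris, and P.~Pivovarov,
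Volume of the polar of random sets and shadow systems.
\emph{Math. Ann.} 362 (2015), 1305--1325. arXiv:1311.3690.

\bibitem{CR}
D.~Cordero-Erausquin and L.~Rotem,
Improved log-concavity for rotationally invariant measures of symmetric
convex sets.
\emph{Ann. Probab.} 51 (2023), 987--1003. arXiv:2111.05110.

\bibitem{LL}
E.~H.~Lieb and M.~Loss,
\emph{Analysis}, 2nd edition.
American Mathematical Society, Providence, 2001.

\bibitem{Schneider}
R.~Schneider,
\emph{Convex bodies: the Brunn--Minkowski theory}, 2nd edition.
Cambridge University Press, Cambridge, 2014.

\end{thebibliography}

\end{document}
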